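\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\acts}{\curvearrowright}

\title{One-ended halfspaces via partitions of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mihalik and Shepherd proved that a splitting of a one-ended group over
finitely generated accessible subgroups can be replaced by one whose
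halfspaces are all one-ended. We give a short proof. The main idea is to
record a cut of a halfspace only through the partition it induces on the edges
at one vertex of the Bass--Serre tree. The resulting sets of edges are nested
under ordinary inclusion, and the new splitting is obtained by one blow-up and
one collapse. Their theorem on JSJ splittings follows as well.
\end{abstract}

\section{Introduction}

In 2023, M. Mihalik and S. Shepherd \cite{MS} attached two \emph{halfspaces}
to each edge of a splitting $G\acts T$. These are the subgraphs of a Cayley
graph of $G$ that an orbit map sends to the two sides of the edge. They used
splittings with one-ended halfspaces to detect non-vanishing of
$H^2(G,\mathbb ZG)$, extending work of B. Jackson \cite{Jackson}. A splitting
of a one-ended group may have a halfspace with several ends, but their main
theorem says that this defect can be repaired. Our purpose is to give a
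simpler proof of that theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
Suppose that a finitely generated one-ended group $G$ has a non-trivial
splitting $G\acts T$ whose edge stabilizers are finitely generated and
accessible. Then $G$ has a non-trivial minimal splitting $G\acts T'$ with the
following properties.
\begin{enumerate}
\item Every halfspace of $G\acts T'$ has exactly one end.
\item Every edge stabilizer of $T'$ is finitely generated and lies in an edge
stabilizer of $T$, and likewise for vertex stabilizers.
\item Every edge stabilizer of $T'$ occurs as a vertex stabilizer in a finite
splitting, over finite subgroups, of some edge stabilizer of $T$.
\end{enumerate}
\end{theorem}

With a few more lines we recover their result on JSJ trees (see Definition
\ref{defn:JSJ}).

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:JSJ}
Let $T$ be a JSJ tree of a finitely generated one-ended group $G$ over a
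family $\cA$.
\begin{enumerate}
\item If all members of $\cA$ are finitely generated and accessible, then some
JSJ tree over $\cA$ has one-ended halfspaces.
\item If $T$ has finitely generated edge stabilizers and none of its vertex
stabilizers fixes an edge, then $T$ itself has one-ended halfspaces.
\end{enumerate}
\end{theorem}

We keep the outline of \cite{MS}, which has a precursor for cube complexes in
\cite{Shepherd}. One cuts a halfspace without dividing any deeper halfspace,
chops it into pieces along translates of the cut, makes the pieces into the
edges of a new tree, and appeals to accessibility to end the process. The
difficulty in \cite{MS} is that pieces of different halfspaces are nested only
up to bounded error. This leads to an abstract pocset ordered by coarse
inclusion. Its axioms, its nestedness, its discreteness and the map from its
cubing back to $T$ are then established by case analyses
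\cite[\S\S4.5--4.7]{MS}.

We work instead with subsets of the link of a single vertex of $T$. Each
element of the link stands for an infinite subset of $G$, so finite errors
disappear and the pieces are nested exactly (Lemma \ref{lem:key}). No coarse
order is needed, and the new tree is a collapse of a refinement of $T$, so its
stabilizers can be read off. The link also simplifies the choice of the cut.
An elementary intersection argument (Lemma \ref{lem:nested}) takes the place
of Kr\"on's theorem \cite{Kron} and of the modified tree of spaces to which it
is applied in \cite[\S\S4.2--4.3]{MS}. We use no result of \cite{MS}. Beyond
basic Bass--Serre theory we quote three classical facts, all of which
\cite{MS} also uses: Lemma \ref{lem:fg}, Proposition \ref{prop:tree} and
Theorem \ref{thm:chain}.

Several of the ideas have appeared in other settings. Unfolding a tree by
partitioning a link goes back to Whitehead's cut vertex argument
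\cite{Whitehead}; see Wilton \cite[\S2]{Wilton}. For groups with more than one
end, Touikan \cite[Theorem 3.1]{Touikan} obtains a blow-up of the same shape
as ours from the Guirardel core. Lemma \ref{lem:key} is an exact version of
the coarse nesting in \cite[\S4.5]{MS}. It has the form of the projection
axiom of \cite{BBF} with constant zero, and it is close to the nesting of
separations of infinitely edge-connected graphs studied by Knappe and Kurkofka
\cite{KK}. The uncrossing in Lemma \ref{lem:nested} is the standard technique
for minimum cuts \cite{DKL,Dunwoody82}.

\S\ref{sec:halfspaces} sets up splittings, blow-ups and halfspaces.

\S\ref{sec:walls} recalls the tree dual to a nested family of sets.

\S\ref{sec:chopping} deduces both theorems from a single unfolding step,
Theorem \ref{thm:step}, and then proves that step.

\section{Splittings and halfspaces}\label{sec:halfspaces}

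\begin{definition}
By a \emph{splitting} of a group $\Gamma$ we mean an action without inversions
on a tree $Y$, with vertex set $VY$ and edge set $EY$. We call it
\emph{non-trivial} if no point is fixed, \emph{minimal} if no proper subtree
is invariant, and \emph{finite} if there are finitely many orbits of edges. A
\emph{factor} of $\Gamma$ is a vertex stabilizer in a finite splitting of
$\Gamma$ with finite edge stabilizers. It is a \emph{proper factor} if this
splitting can be taken to be non-trivial.
\end{definition}

Every splitting of a finitely generated group has a minimal invariant subtree,
and the action on this subtree is finite. Every group is a factor of itself,
since it acts on a point.

\begin{lemma}[{\cite[Lemma 8.32]{Cohen}}]\label{lem:fg}
In a finite splitting, if the group and all edge stabilizers are finitely
generated, then so are all vertex stabilizers. In particular, factors of
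finitely generated groups are finitely generated.
\end{lemma}

The \emph{link} of a vertex is the set of edges incident to it. Suppose we are
given a splitting $\Gamma\acts Y$, a vertex $u$ with link $L$, a splitting
$\Gamma_u\acts R$ and a $\Gamma_u$-equivariant map $\rho:L\to VR$. The usual
\emph{blow-up} replaces each vertex $gu$ by a copy $gR$ of $R$, and reattaches
the edge $gx$ at $g\rho(x)$ for each $x\in L$. This is a splitting of $\Gamma$
that collapses equivariantly onto $Y$. The edges of $Y$ keep their
stabilizers, and an edge of $R$ has the same stabilizer in $\Gamma$ as in
$\Gamma_u$.

\begin{remark}\label{rem:transitive}
If $Y$ has finite edge stabilizers then a map $\rho$ always exists, because
finite subgroups of $\Gamma_u$ fix vertices of $R$. Hence a factor of a factor
is a factor.
\end{remark}

\begin{definition}\label{defn:halfspace}
Let $G\acts T$ be a minimal splitting, where $G$ and the edge stabilizers are
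finitely generated. The midpoint of an edge $e$ divides $T$ into two
\emph{halfspaces of $T$}. Choose a vertex $o\in VT$ and a finite generating
set $S$, and let $X$ be the Cayley graph, with edges $\{g,gs\}$ for $g\in G$
and $s\in S$. For a halfspace $\h$ of $T$ put
\[H(\h)=\{g\in G\mid go\in\h\}.\]
We identify subsets of $G$ with their induced subgraphs in $X$, and call
$(o,S)$ \emph{admissible} if every $H(\h)$ is connected. The graphs $H(\h)$
are then the \emph{halfspaces of $G\acts T$}.
\end{definition}

This is the second of the three definitions in \cite[\S2]{MS}, which are shown
there to agree up to quasi-isometry. We will prove one-endedness for
\emph{every} admissible choice, so we never need to compare two choices.

\begin{lemma}\label{lem:basic}
For any $(o,S)$, let $H=H(\h)$, where $\h$ is bounded by the midpoint of $e$.
Then $H$ is infinite, and the edges of $X$ between $H$ and $G-H$ form finitely
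many $G_e$-orbits.
\end{lemma}
\begin{proof}
By minimality $T$ has no vertex of valence one, so $\h$ contains a ray. The
action is cocompact, so $\h$ contains infinitely many points of $Go$. If
$\{g,gs\}$ joins $H$ to $G-H$, then $g^{-1}e$ is an edge of the segment
$[o,so]$. This confines $g$ to finitely many cosets $G_eg_i$.
\end{proof}

\begin{remark}
Admissible choices exist, by the following argument from \cite[\S2]{MS}. Start
with any $(o,S)$. The vertices of $H$ adjacent to $G-H$ form a finite union of
cosets $G_eg_i$, and every vertex of $H$ is joined to this union inside $H$.
Add to $S$ the elements $g_i^{-1}cg_j$, where $c$ is $1$ or one of finitely
many generators of $G_e$. This makes the union connected, and hence $H$ too.
Repeat for each of the finitely many orbits of halfspaces.
\end{remark}

Recall that an infinite, connected, locally finite graph has more than one end
if and only if its vertices can be partitioned into two infinite sets with
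finitely many edges between them. Also, since $G$ acts freely on the vertices
of $X$,
\begin{equation}\label{eq:proper}
\text{for finite subgraphs $K,K'\subseteq X$, only finitely many $g\in G$
satisfy $gK\cap K'\neq\emptyset$.}
\end{equation}

\section{Nested wallspaces}\label{sec:walls}

\begin{definition}
Two subsets $P,Q$ of a non-empty set $Z$ are \emph{nested} if one of $P,Z-P$
is disjoint from one of $Q,Z-Q$. A subset \emph{separates} two points if it
contains exactly one of them. A \emph{nested wallspace} $(Z,\cP)$ is a family
$\cP$ of pairwise nested non-empty subsets of $Z$, closed under complements,
such that any two points are separated by only finitely many members of $\cP$.
\end{definition}

\begin{proposition}[{\cite[Theorem 2.1]{Dunwoody79}, \cite{Nica,CN}}]
\label{prop:tree}
Let a group $\Gamma$ act on a nested wallspace $(Z,\cP)$. Then there are a
splitting $\Gamma\acts R$, an equivariant map $\rho:Z\to VR$ and an
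equivariant bijection $P\mapsto\epsilon_P$ from $\cP$ to $ER$, such that the
edge $\epsilon_P$ separates $\rho(P)$ from $\rho(Z-P)$.
\end{proposition}

The usual dual tree has one edge for each pair $\{P,Z-P\}$. We have subdivided
it to avoid inversions, and $\epsilon_P$ is the half of that edge nearer to
$\rho(P)$. Note that $\rho(x)\neq\rho(y)$ if and only if some member of $\cP$
separates $x$ and $y$.

\section{Chopping up a link}\label{sec:chopping}

Both theorems of the introduction come from the following step, which plays
the role of \cite[Theorem 4.1]{MS}. Part \ref{item:c} is needed only for
Theorem \ref{thm:JSJ}.

\begin{theorem}\label{thm:step}
Let $G\acts T$ be a minimal splitting of a finitely generated one-ended group,
with finitely generated edge stabilizers. Suppose that, for some admissible
$(o,S)$, some halfspace has more than one end. Then there are an edge
$e\in ET$, an endpoint $v$ of $e$, and a non-trivial minimal splitting
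$G\acts T'$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{item:a} Every vertex stabilizer of $T'$ fixes a vertex of $T$.
\item\label{item:b} As a $G$-set, $ET'$ is the disjoint union of an invariant
subset of $ET-Ge$ and a set of \emph{new edges}. The stabilizer of each new
edge is conjugate to a proper factor of $G_e$.
\item\label{item:c} If $G_v\neq G_e$, then $G_v$ fixes no point of $T'$.
\end{enumerate}
\end{theorem}

A finitely generated group is \emph{accessible} if it has a finite splitting
over finite subgroups in which all vertex stabilizers have at most one end. As
in \cite{MS}, we use this only through the following chain condition, which is
sometimes taken as the definition \cite{Touikan}.

\begin{theorem}[{\cite[Theorem 5.12]{Dicks}}]\label{thm:chain}
If $\Gamma_0$ is finitely generated and accessible, there is no infinite
sequence $\Gamma_0,\Gamma_1,\dots$ in which each $\Gamma_{i+1}$ is a proper
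factor of $\Gamma_i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to the minimal subtree of $T$, and apply Theorem \ref{thm:step} for as
long as some admissible choice gives a halfspace with more than one end. At
every stage the vertex stabilizers fix vertices of $T$, by \ref{item:a}. The
edge stabilizers are factors of edge stabilizers of $T$, by \ref{item:b} and
Remark \ref{rem:transitive}. All of these groups are finitely generated by
Lemma \ref{lem:fg}. So the step can be repeated, (2) and (3) hold throughout,
and (1) holds if the process stops.

Arrange the edge orbits that occur during the process into a rooted forest.
The roots are the initial orbits, and the new orbits at a step are the
children of the orbit $Ge$ removed at that step. Each splitting is finite and
no orbit is removed twice, so there are finitely many roots and each node has
finitely many children. If the process never stopped, the forest would be
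infinite, and K\"onig's lemma would give an infinite line of descent. By
\ref{item:b}, the stabilizers of suitable representatives of these orbits
would contradict Theorem \ref{thm:chain}.
\end{proof}

\begin{definition}[\cite{GL}]\label{defn:JSJ}
Fix a family $\cA$ of subgroups of $G$, closed under conjugation and passage
to subgroups. An \emph{$\cA$-tree} is a minimal splitting of $G$ with edge
stabilizers in $\cA$. It is \emph{universally elliptic} if each of its edge
stabilizers fixes a point in every $\cA$-tree. One tree \emph{dominates}
another if each vertex stabilizer of the first fixes a point in the second. A
\emph{JSJ tree} is a universally elliptic $\cA$-tree that dominates every
universally elliptic $\cA$-tree.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:JSJ}]
We may assume that $T$ is not a point. A tree $T'$ produced from $T$ by
Theorem \ref{thm:main} or Theorem \ref{thm:step} is a universally elliptic
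$\cA$-tree, since its edge stabilizers lie in those of $T$. It dominates $T$,
so it is a JSJ tree, and this proves (1). In the situation of (2), a halfspace
with more than one end would give such a tree $T'$ that is not dominated by
$T$, by \ref{item:c}. This is impossible for a JSJ tree $T$.
\end{proof}

\subsection{Strategy for Theorem \ref{thm:step}}

The model for the step is the passage from $(J*_NG_e)*_{G_e}M$ to $J*_NM$,
where $N$ is a proper factor of $G_e$. We first find a cut of a halfspace that
induces a partition of $L-\{e\}$, where $L$ is the link of $v$. Its
$G_e$-translates define a splitting $T_e$ of $G_e$ over finite subgroups, and
they chop $L-\{e\}$ into classes. One-endedness of $G$ forces all the
$G_v$-translates of these classes to be nested, so they define a splitting of
$G_v$. We blow up $v$ using this splitting, and then collapse the orbit
of $e$.

From now on $G\acts T$ and $(o,S)$ are as in Theorem \ref{thm:step}.

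\subsection{Clean cuts}

A halfspace $\h$ of $T$ is specified by an edge $e$ and the endpoint $v$ of
$e$ that lies in $\h$. Given these, write $L$ for the link of $v$. For
$x\in L$, the \emph{branch} $B_x$ is the set of $g\in G$ such that the segment
$[v,go]$ begins with $x$. The branches are pairwise disjoint, and
$gB_x=B_{gx}$ for $g\in G_v$. Both $B_x$ and $G-B_x$ are halfspaces, so they
are infinite and connected. Put
\[H=H(\h)=G-B_e.\]
For $A\subseteq H$, let $A^*=H-A$, and let $\delta A$ be the set of edges
between $A$ and $A^*$.

\begin{definition}
A subset $A\subseteq H$ is a \emph{clean cut} if $\delta A$ is finite, every
branch $B_x$ with $x\neq e$ lies in $A$ or in $A^*$, and each of $A,A^*$
contains a branch. Its \emph{trace} is
\[\tau(A)=\{x\in L-\{e\}\mid B_x\subseteq A\}.\]
\end{definition}

Thus $\tau(A)$ and $\tau(A^*)$ are non-empty and partition $L-\{e\}$.

\begin{lemma}\label{lem:orbit}
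Let $A\subseteq H$ be infinite with $\delta A$ finite, and let $b\in H$. Then
$gb\in A$ for infinitely many $g\in G_e$.
\end{lemma}
\begin{proof}
As $X$ is one-ended and $B_e$ is infinite, infinitely many edges of $X$ leave
$A$. All but finitely many of them end in $B_e$, and by Lemma \ref{lem:basic}
infinitely many of these lie in one $G_e$-orbit. So there is $a\in H$ with
$ga\in A$ for infinitely many $g\in G_e$. Join $a$ to $b$ by a path $\gamma$
in $H$. By \eqref{eq:proper}, for all but finitely many of these $g$ the path
$g\gamma\subseteq H$ avoids $\delta A$, and then $gb\in A$.
\end{proof}

\begin{lemma}\label{lem:clean}
For some choice of $e$ and $v$, the halfspace $H$ has a clean cut.
\end{lemma}
\begin{proof}
By hypothesis some $H(\h_0)$ is partitioned into infinite sets $C,C^*$ with
$\delta C$ finite. Call a halfspace $\h\subseteq\h_0$ of $T$ \emph{divided} if
$H(\h)$ meets both $C$ and $C^*$. In that case the connected graph $H(\h)$
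contains an endpoint $g$ of an edge of $\delta C$, so $go\in\h\subseteq\h_0$.
For each such $g$ there are finitely many possibilities for $\h$, so only
finitely many halfspaces are divided.

We can therefore choose $\h\subseteq\h_0$ minimal such that $H=H(\h)$ meets
both $C$ and $C^*$ in infinite sets. Let $e,v$ be its edge and vertex. All but
finitely many branches in $H$ lie in $C$ or in $C^*$. By minimality, each of
the others has finite intersection with $C$ or with $C^*$. So after changing
$C\cap H$ by a finite set, we obtain $A\subseteq H$ such that every branch in
$H$ lies in $A$ or in $A^*$. The sets $A,A^*$ are still infinite and
$\delta A$ is finite.

Finally, $v$ does not have valence one, so there is a point $b$ in a branch
other than $B_e$. By Lemma \ref{lem:orbit}, each of $A,A^*$ meets the orbit
$G_eb$. Hence each of them meets, and so contains, a branch.
\end{proof}

We fix such $e$ and $v$ for the rest of the paper.

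\subsection{Minimal cuts}

\begin{lemma}\label{lem:nested}
There is a clean cut $A$ such that the sets $g\tau(A)$, for $g\in G_e$, are
pairwise nested in $L-\{e\}$.
\end{lemma}
\begin{proof}
Let $k$ be the least value of $|\delta C|$ over clean cuts $C$ of $H$, and
call a clean cut \emph{minimal} if it attains this value. For any
$C,D\subseteq H$, counting edge by edge gives
\[|\delta(C\cap D)|+|\delta(C\cup D)|\leq|\delta C|+|\delta D|.\]
Suppose $C,D$ are minimal, and that their traces intersect but do not cover
$L-\{e\}$. Then $C\cap D$ and $C\cup D$ are both clean cuts, so the inequality
shows that $C\cap D$ is minimal.

Choose $x,y\in L-\{e\}$ such that the family $\cM$ of minimal cuts $C$ with
$x\in\tau(C)$ and $y\notin\tau(C)$ is non-empty. By the above, $\cM$ is closed
under finite intersections. Let $A=\bigcap_{C\in\cM}C$. Every branch in $H$
lies in $A$ or in $A^*$, with $B_x\subseteq A$ and $B_y\subseteq A^*$. Given
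finitely many edges of $\delta A$, some $C\in\cM$ omits all of their endpoints
in $A^*$, and then these edges belong to $\delta C$. Hence $|\delta A|\leq k$,
and $A\in\cM$.

Now let $D$ be any minimal cut. Replacing $D$ by $D^*$ if necessary, assume
that $x\in\tau(D)$. Either $\tau(A)\cup\tau(D)=L-\{e\}$, or else
$A\cap D\in\cM$ and so $A\subseteq D$. In both cases the traces are nested.
This applies to $D=gA$ for every $g\in G_e$.
\end{proof}

Fix this cut $A$. The next lemma gives the finiteness condition for both of
our wallspaces.

\begin{lemma}\label{lem:finite}
For $x,y\in L$, only finitely many $g\in G_v$ satisfy $x\in g\tau(A)$ and
$y\in g\tau(A^*)$.
\end{lemma}
\begin{proof}
Choose a path $\gamma$ in $X$ from $B_x$ to $B_y$. For each of the finitely
many $f\in L-\{x,y\}$ such that $\gamma$ meets $B_f$, choose a further path
from $B_x$ to $B_y$ in the connected graph $G-B_f$. Let $K$ be the union of
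all these paths. If $g$ is as in the statement then $ge\notin\{x,y\}$, so $K$
contains a path from $B_x\subseteq gA$ to $B_y\subseteq gA^*$ inside
$G-B_{ge}=gH$. Hence $K$ contains an edge of $g\delta A$, and we conclude by
\eqref{eq:proper}.
\end{proof}

\subsection{The tree $T_e$}

By Lemmas \ref{lem:nested} and \ref{lem:finite}, the $G_e$-translates of
$\tau(A)$ and $\tau(A^*)$ make $L-\{e\}$ into a nested wallspace. Proposition
\ref{prop:tree} gives a splitting $G_e\acts T_e$, with at most two orbits of
edges, and an equivariant map
\[\lambda:L-\{e\}\to VT_e.\]

\begin{lemma}\label{lem:Te}
The splitting $G_e\acts T_e$ is non-trivial and has finite edge stabilizers.
\end{lemma}
\begin{proof}
Lemma \ref{lem:finite}, applied with $x\in\tau(A)$ and $y\in\tau(A^*)$, shows
that the common stabilizer of $\tau(A)$ and $\tau(A^*)$ in $G_e$ is finite.
Every edge stabilizer is conjugate to this group.

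Suppose $G_e$ fixes a vertex $w$. The edge $\epsilon=\epsilon_{\tau(A)}$
separates $w$ from $\lambda(\tau(C))$, where $C$ is one of $A,A^*$. Fix
$x\in L-\{e\}$. By Lemma \ref{lem:orbit}, applied to $C$ and a point of $B_x$,
infinitely many $g\in G_e$ satisfy $gx\in\tau(C)$. For each of them $\epsilon$
lies on $[w,g\lambda(x)]$, so $g^{-1}\epsilon$ lies on the finite segment
$[w,\lambda(x)]$. This is impossible, as $\epsilon$ has finite stabilizer.
\end{proof}

\subsection{Partitions of the link}

Call the non-empty fibers of $\lambda$ the \emph{$e$-classes}. For $f=ge$ with
$g\in G_v$, call their $g$-translates the \emph{$f$-classes}. These partition
$L-\{f\}$, and they do not depend on the choice of $g$. Two elements of
$L-\{f\}$ lie in different $f$-classes exactly when one lies in $h\tau(A)$ and
the other in $h\tau(A^*)$ for some $h\in G_v$ with $he=f$.

\begin{lemma}\label{lem:key}
Let $f,f'\in G_ve$ be distinct. Let $P$ be the $f$-class containing $f'$, and
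let $P'$ be the $f'$-class containing $f$. Then $P\cup P'=L$.
\end{lemma}
\begin{proof}
Suppose $x\in L-(P\cup P')$, so in particular $x\neq f,f'$. Since $x$ and $f'$
lie in different $f$-classes, there is a clean cut $C$ of $G-B_f$ that
contains $B_x$ and misses $B_{f'}$. Likewise there is a clean cut $C'$ of
$G-B_{f'}$ that contains $B_x$ and misses $B_f$. If an edge of $X$ has one
endpoint in $C\cap C'$ and is not in the finite set $\delta C\cup\delta C'$,
then its other endpoint lies in
\[(C\cup B_f)\cap(C'\cup B_{f'})=C\cap C'.\]
So only finitely many edges of $X$ leave $C\cap C'$. But this set contains the
infinite set $B_x$ and misses the infinite set $B_f$, which contradicts
one-endedness of $G$.
\end{proof}

Let $\cP$ consist of the $f$-classes, for all $f\in G_ve$, together with their
complements in $L$.

\begin{lemma}\label{lem:wallspace}
$(L,\cP)$ is a nested wallspace. Moreover, no set is both an $f$-class and an
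$f'$-class with $f\neq f'$.
\end{lemma}
\begin{proof}
Let $Q$ be an $f$-class and $Q'$ an $f'$-class. If $f=f'$ then they are equal
or disjoint. Otherwise take $P,P'$ as in Lemma \ref{lem:key}. Either $Q=P$ or
$Q$ misses $P$, so one of $Q,L-Q$ lies in $L-P$. Similarly one of $Q',L-Q'$
lies in $L-P'$. Since $L-P$ and $L-P'$ are disjoint, $Q$ and $Q'$ are nested.
If we had $Q=Q'$, this set would contain neither $f$ nor $f'$, so it would
miss both $P$ and $P'$ and be empty.

If an $f$-class separates $x,y\in L$, then either $f\in\{x,y\}$ or $x,y$ lie
in different $f$-classes. By Lemma \ref{lem:finite} this happens for only
finitely many $f$. For each $f$, at most two $f$-classes separate $x$ and $y$.
\end{proof}

\subsection{The tree $T'$}

Apply Proposition \ref{prop:tree} to $(L,\cP)$ to obtain a splitting
$G_v\acts R$ and an equivariant map $\rho:L\to VR$. Let $\widehat T$ be the
corresponding blow-up of $T$. Let $T''$ be obtained from $\widehat T$ by
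collapsing every edge of the orbit $Ge$, and let $T'$ be a minimal invariant
subtree of $T''$.

\begin{proof}[Proof of Theorem \ref{thm:step}]
\ref{item:a} Each $x\in L-\{e\}$ is separated from $e$ by its $e$-class, so
$\rho(x)\neq\rho(e)$. Hence in $\widehat T$ each edge of $Ge$ has an endpoint
that meets no other edge of $Ge$. The subtrees collapsed by
$\widehat T\to T''$ therefore have diameter at most two. So a vertex
stabilizer of $T''$ preserves a bounded subtree of $\widehat T$. It also
preserves the image of this subtree in $T$, and thus fixes a vertex of $T$. As
$T$ is minimal and has an edge, $G$ fixes no vertex of $T$, so $T'$ is
non-trivial.

\ref{item:b} The edges of $T''$ are those of $ET-Ge$ together with the
translates of the edges of $R$, which we declare to be new. The stabilizer of
a new edge is conjugate to the $G_v$-stabilizer of an $e$-class
$\lambda^{-1}(u)$. By the second part of Lemma \ref{lem:wallspace} this group
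fixes $e$, so it equals the stabilizer of $u\in VT_e$ in $G_e$. By Lemma
\ref{lem:Te} it is a proper factor of $G_e$.

\ref{item:c} Suppose $G_e$ stabilizes an $f$-class $Q$. Then it fixes $f$, by
Lemma \ref{lem:wallspace}. So it fixes a vertex of $T_e$, namely $\lambda(Q)$
if $f=e$ and $\lambda(f)$ otherwise, contrary to Lemma \ref{lem:Te}. Thus
$G_e$ fixes no edge of $R$, and $\rho(e)$ is its only fixed point in $R$. Any
$g\in G_v-G_e$ moves this point, because $\rho(ge)\neq\rho(e)$. So if
$G_v\neq G_e$, then $G_v$ fixes no point of $R$. Since $R$ embeds in $T''$ as
a $G_v$-invariant subtree, projection to $R$ shows that $G_v$ fixes no point
of $T''$, and in particular none of $T'$.
\end{proof}

\end{document}
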